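\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Oscillation stability by the Baire category theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y deduced from the Carlson--Simpson theorem that $\ell_\infty$ is oscillation stable for weak-* Borel, uniformly continuous maps. We give a short direct proof which relies on no Ramsey-type theorem: apart from Baire category, it uses only a pigeonhole argument and a greedy construction on finite words. We also show that oscillation stability of the Urysohn sphere, due to Nguyen Van Th\'e--Sauer, is a quick corollary of the result for $\ell_\infty$.
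\end{abstract}

\maketitle

\section{Introduction}

For a map $f$ with values in a metric space, let $\osc(f)$, the \textit{oscillation} of $f$, be the diameter of its range. A map $f$ defined on the unit sphere $S_X$ of a real Banach space $X$ \textit{stabilizes} if $\osc(f\restriction_{S_Y})$ takes arbitrarily small values as $Y$ ranges over the subspaces of $X$ that are linearly isometric to $X$. Whether all uniformly continuous maps into compact metric spaces stabilize depends on the space. The answer is positive for $c_0$, by a theorem of Gowers \cite{Gowers}, and negative for $\ell_p$, $1 \leqslant p < \infty$, by the work of Odell--Schlumprecht \cite{OS} on the distortion problem.

\smallskip

The case of $\ell_\infty$ was settled by Bice--de Rancourt--Hubi\v{c}ka--Kone\v{c}n\'y \cite{BRHK}, following an announcement in \cite{BRHKannounce}. They showed that some definability hypothesis is necessary, and that Borel measurability for the weak-* topology of $\ell_\infty = \ell_1^*$ is sufficient. Our main purpose is to give an elementary proof of the latter result.

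\begin{thm}[Bice--de Rancourt--Hubi\v{c}ka--Kone\v{c}n\'y 2025]\label{thm:EllInf}
Let $K$ be a compact metric space. If $f \colon S_{\ell_\infty} \to K$ is uniformly continuous for the norm and Borel for the weak-* topology, then $f$ stabilizes.
\end{thm}

\noindent The proof in \cite{BRHK}, which is the only earlier one we know of, approximates the sphere of a copy of $\ell_\infty$ by an orbit of the monoid of rigid surjections, and then applies the infinite dual Ramsey theorem of Carlson--Simpson \cite{CS}. That theorem is itself a substantial result, resting on an infinitary form of the Hales--Jewett theorem. We need neither of these two steps. The only facts we quote are the Baire category theorem and the Baire property of Borel sets. What makes this possible is that an error is allowed. We build the copy of $\ell_\infty$ by attending to one vector at a time, and if the vectors are taken in the right order, then the effect of each step on all the others disappears after rounding.

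\smallskip

There is a parallel statement for the \textit{Urysohn sphere} $\mathcal{S}$. In that setting, a map \textit{stabilizes} if it has restrictions of arbitrarily small oscillation to subsets of $\mathcal{S}$ isometric to $\mathcal{S}$.

\begin{thm}[Nguyen Van Th\'e--Sauer 2009]\label{thm:Urysohn}
Let $K$ be a compact metric space. If $f \colon \mathcal{S} \to K$ is uniformly continuous, then $f$ stabilizes.
\end{thm}

\noindent The original proof \cite{NVTS} goes through a reduction to metric spaces with finitely many distances, due to Lopez-Abad--Nguyen Van Th\'e \cite{LANVT}. A second proof is given in \cite{BRHK}, by a separate application of the Carlson--Simpson theorem. We derive Theorem \ref{thm:Urysohn} directly from the statement of Theorem \ref{thm:EllInf}.

\smallskip

Several of our ingredients come from earlier work. Definition \ref{def:good} and Lemma \ref{lem:pigeonhole} transpose to words the notion of largeness of Nguyen Van Th\'e--Sauer and its partition property \cite[Section 3.2]{NVTS}; their construction, like ours, then works through a finite list of types. Discretizing the sphere with an error of one unit is an idea of Gowers \cite{Gowers}, and blocks of slowly growing amplitude also occur in \cite{BRHK}. Meeting dense open sets one block at a time is a standard device; see Pr\"omel--Voigt \cite{PV} for the use of Baire category in dual Ramsey theory. Finally, the pseudometric in Section \ref{sec:Urysohn} is a closed-form variant of the one in \cite[Section 4]{BRHK}. What we add is the greedy construction of Lemma \ref{lem:block}, which makes the Carlson--Simpson theorem unnecessary, and the implication between the two theorems.

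\smallskip

Section \ref{sec:Words} contains the pigeonhole argument. Theorem \ref{thm:EllInf} is proved in Section \ref{sec:EllInf}, and Theorem \ref{thm:Urysohn} is deduced from it in Section \ref{sec:Urysohn}.

\bigskip

\section{Good words}\label{sec:Words}

We write $\N = \{0, 1, 2, \ldots\}$. The supremum norm of a finite or infinite real sequence $x$ is denoted by $\|x\|$, the empty sequence having norm $0$, and concatenation is denoted by $\cat$.

\smallskip

Fix an integer $k \geqslant 1$ and let $\Sigma := \{-k, \ldots, k\}$. A \textit{word} is a finite sequence of elements of $\Sigma$. The \textit{extensions} of a word $s$ are the words $s \cat t$, including $s$ itself. We let $[s]$ be the set of elements of $\Sigma^\N$ that begin with $s$; these sets form a basis of the product topology on $\Sigma^\N$. Our discrete model of the sphere is the open set
$$D := \{x \in \Sigma^\N \mid \|x\| = k\}.$$

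\begin{defin}\label{def:good}
Let $C \subseteq D$. We define \textit{$C$-good} words by downward induction on their norm.
\begin{itemize}
    \item A word $s$ of norm $k$ is $C$-good if $[s] \setminus C$ is meagre.
    \item A word of norm $j < k$ is $C$-good if each of its extensions of norm $j$ has a $C$-good extension of norm $j+1$.
\end{itemize}
\end{defin}

\noindent Two properties of a $C$-good word $s$ can be read off from the definition:
\begin{enumerate}[(a)]
    \item\label{it:stay} $s \cat t$ is $C$-good for every word $t$ with $\|t\| \leqslant \|s\|$;
    \item\label{it:climb} if $\|s\| < k$, then $s \cat w$ is $C$-good for some word $w$ with $\|w\| = \|s\| + 1$.
\end{enumerate}

\begin{lem}\label{lem:pigeonhole}
If $\mathcal{C}$ is a finite family of Borel sets whose union is $D$, then the empty word is $C$-good for some $C \in \mathcal{C}$.
\end{lem}

\begin{proof}
We show by downward induction on $j$ that every word $s$ of norm $j$ has an extension of norm $j$ which is $C$-good for some $C \in \mathcal{C}$. If $j = k$, then $[s] \subseteq D$, so by the Baire category theorem $C \cap [s]$ is nonmeagre for some $C \in \mathcal{C}$. As $C$ has the Baire property, it is comeagre in $[t]$ for some extension $t$ of $s$ (see \cite[Section 8]{Kechris}), and this $t$ is $C$-good.

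\smallskip

Let $j < k$. For a word $t$ of norm $j$, let $P(t)$ be the set of those $C \in \mathcal{C}$ for which $t$ has a $C$-good extension of norm $j+1$. This set is nonempty, by the induction hypothesis applied to $t$ followed by the letter $j+1$, and it can only shrink when $t$ is extended. Choose an extension $t$ of $s$, of norm $j$, with $P(t)$ minimal. Then $P(t') = P(t)$ for all extensions $t'$ of $t$ of norm $j$, so $t$ is $C$-good for every $C \in P(t)$. This completes the induction.

\smallskip

In particular, some string of zeros is $C$-good for some $C \in \mathcal{C}$. By (\ref{it:stay}), so are all longer strings of zeros. Hence, by (\ref{it:climb}), every string of zeros has a $C$-good extension of norm $1$, which means that the empty word is $C$-good.
\end{proof}

\bigskip

\section{The Banach space \texorpdfstring{$\ell_\infty$}{l infinity}}\label{sec:EllInf}

On bounded subsets of $\ell_\infty$, the weak-* topology is the topology of coordinatewise convergence. Theorem \ref{thm:EllInf} therefore reduces to the following discrete statement, in which we keep the notation of Section \ref{sec:Words}.

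\begin{prop}\label{prop:main}
Let $C \subseteq D$ be such that the empty word is $C$-good. There is a linear isometric embedding $T \colon \ell_\infty \to \ell_\infty$ such that for every $b \in D$, some $x \in C$ satisfies $\|T(b) - x\| \leqslant 1$.
\end{prop}

Let us carry out the reduction before proving the proposition.

\begin{proof}[Proof of Theorem \ref{thm:EllInf}]
Given $\varepsilon > 0$, choose $k$ so that $d(f(x), f(y)) \leqslant \varepsilon$ whenever $\|x - y\| \leqslant 2/k$. Cover $K$ by finitely many open sets $V$ of diameter at most $\varepsilon$. The corresponding sets $C_V := \{x \in D \mid f(x/k) \in V\}$ are Borel and cover $D$. By Lemma \ref{lem:pigeonhole}, Proposition \ref{prop:main} applies to one of them, say $C_V$, and gives an embedding $T$.

\smallskip

Let $a \in S_{\ell_\infty}$. Rounding the entries of $ka$ away from zero gives $b \in D$ with $\|ka - b\| \leqslant 1$. Take $x \in C_V$ with $\|T(b) - x\| \leqslant 1$. Then $\|T(a) - x/k\| \leqslant 2/k$, so $f(T(a))$ is within $\varepsilon$ of a point of $V$. Thus $f$ has oscillation at most $3\varepsilon$ on the unit sphere of $T(\ell_\infty)$.
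\end{proof}

For the rest of the section, $C$ is as in Proposition \ref{prop:main} and \textit{good} means $C$-good. For finite real sequences $t$ and $u$, write $t \approx u$ if they have the same length and $\|t - u\| \leqslant 1$. The next lemma provides the blocks from which $T$ is assembled.

\begin{lem}\label{lem:block}
Let $N \in \N$ and let $U \subseteq \Sigma^\N$ be dense and open. There is a finite real sequence $u$ of norm $1$ such that, for every good word $s$ of length $N$ and every $\lambda \in \Sigma$, some word $t \approx \lambda u$ satisfies:
\begin{enumerate}[(i)]
    \item\label{it:good} $s \cat t$ is good;
    \item\label{it:top} if $|\lambda| = k$, then $\|s \cat t\| = k$ and $[s \cat t] \subseteq U$.
\end{enumerate}
\end{lem}

\begin{proof}
List the finitely many pairs $(s, \lambda)$ in question as $(s_i, \lambda_i)$, $i \in I$. We start with $u$ empty and $r_i := s_i$, and lengthen these sequences in finitely many steps. At all times, each $r_i$ will be a good word of the form $s_i \cat t_i$ with $t_i \approx \lambda_i u$.

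\smallskip

A \textit{step} is specified by an index $i$ with $\lambda_i \neq 0$ and a word $w$ such that $r_i \cat w$ is good and $v := w/\lambda_i$ satisfies
\begin{equation}\label{eq:step}
    \|v\| \leqslant 1 \qquad \text{and} \qquad \|\lambda_j v\| \leqslant \|r_j\| + 1 \quad \text{for all } j \in I.
\end{equation}
To perform it, append $v$ to $u$, and append $w = \lambda_i v$ to $r_i$. For $j \neq i$, replace each entry of $\lambda_j v$ with a nearest integer in $[-\|r_j\|, \|r_j\|]$, and append the resulting word to $r_j$. By \eqref{eq:step} this rounding moves each entry by at most $1$, and by (\ref{it:stay}) the word $r_j$ stays good.

\smallskip

We first raise the norms of the words $r_j$. As long as $\|r_j\| < |\lambda_j|$ for some $j$, choose an index $i$ with $\lambda_i \neq 0$ that minimizes the ratio
$$\theta_i := \frac{\|r_i\| + 1}{|\lambda_i|}.$$
Then $\theta_i \leqslant 1$, so $\|r_i\| < k$, and (\ref{it:climb}) gives a word $w$ of norm $\|r_i\| + 1$ with $r_i \cat w$ good. Since $\|w/\lambda_i\| = \theta_i$, condition \eqref{eq:step} follows from the minimality of $\theta_i$, and we perform the step. Each such step increases $\sum_j \|r_j\|$ by $1$, so after finitely many of them we have $\|r_j\| \geqslant |\lambda_j|$ for all $j$.

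\smallskip

From now on, \eqref{eq:step} holds for every $v$ of norm at most $1$. Consider in turn each $i$ with $|\lambda_i| = k$; for these, $\|r_i\| = k$. As $U$ is dense and open, there is a word $w$ with $[r_i \cat w] \subseteq U$, and we may take it to end with the letter $k$. The word $r_i \cat w$ is good by (\ref{it:stay}), so we can perform the step given by $i$ and $w$. Once all these indices have been treated, (\ref{it:good}) and (\ref{it:top}) hold for every pair. There is at least one such index, because the string of $N$ zeros is good, and its step appends a sequence of norm $1$ to $u$. Hence $\|u\| = 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $M$ be the union of the sets $[s] \setminus C$ over all good words $s$ of norm $k$. It is meagre, so there are dense open sets $U_0 \supseteq U_1 \supseteq \cdots$ whose intersection is disjoint from $M$. Define $u_0, u_1, \ldots$ recursively, letting $u_n$ be given by Lemma \ref{lem:block} with $U = U_n$ and $N$ the total length of $u_0, \ldots, u_{n-1}$. Fix a map $\sigma \colon \N \to \N$ taking every value infinitely often, and put
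$$T(a) := \big(a(\sigma(0))\, u_0\big) \cat \big(a(\sigma(1))\, u_1\big) \cat \big(a(\sigma(2))\, u_2\big) \cat \cdots.$$
The map $T$ is linear, and it is isometric because $\sigma$ is onto and every $u_n$ has norm $1$.

\smallskip

Let $b \in D$. Starting from the empty word $s_0$, use the property of $u_n$, with $\lambda = b(\sigma(n))$, to choose good words $s_{n+1} = s_n \cat t_n$ with $t_n \approx b(\sigma(n))\, u_n$. Then $x := t_0 \cat t_1 \cat \cdots$ satisfies $\|T(b) - x\| \leqslant 1$. There are infinitely many $n$ with $|b(\sigma(n))| = k$, and for each of them (\ref{it:top}) gives $\|s_{n+1}\| = k$ and $x \in [s_{n+1}] \subseteq U_n$. As the sets $U_n$ decrease, $x$ belongs to all of them, so $x \notin M$. Since $x$ begins with a good word of norm $k$, we conclude that $x \in C$.
\end{proof}

Theorem \ref{thm:EllInf} is now proved. Measurability of $f$ served only to give the sets $C_V$ the Baire property in $\Sigma^\N$. The same proof therefore covers weak-* Souslin-measurable maps, an extension pointed out in \cite{BRHK}.

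\bigskip

\section{The Urysohn sphere}\label{sec:Urysohn}

The Urysohn sphere $\mathcal{S}$ is a separable metric space of diameter $1$ into which every separable metric space of diameter at most $1$ embeds isometrically. It is singled out among such spaces by being complete and ultrahomogeneous, but we shall not use this. Maps on $\mathcal{S}$ can be pulled back to $S_{\ell_\infty}$ by means of the following proposition.

\begin{prop}\label{prop:transfer}
There is a weak-* continuous map $\pi \colon S_{\ell_\infty} \to \mathcal{S}$ such that for all $a, b \in S_{\ell_\infty}$,
$$\min\{1,\, 2 - \|a + b\|\} \leqslant d(\pi(a), \pi(b)) \leqslant \|a - b\|.$$
\end{prop}

\begin{proof}
Write $|x|_n := \max_{i \leqslant n} |x(i)|$. For $a, b \in S_{\ell_\infty}$, let
$$\rho_n(a, b) := \max\{|a - b|_n,\, 2 - |a + b|_n\} \qquad \text{and} \qquad \rho(a, b) := \inf_{n \in \N} \rho_n(a, b).$$
These functions are symmetric and nonnegative, and $\rho(a, b) \geqslant 2 - \|a + b\|$. Since $|\cdot|_n$ is a seminorm,
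\begin{equation}\label{eq:lip}
    \rho(a, c) \leqslant \rho_n(a, c) \leqslant \rho_n(a, b) + |b - c|_n.
\end{equation}
For $n \leqslant m$ this gives $\rho(a, c) \leqslant \rho_n(a, b) + \rho_m(b, c)$, and exchanging $a$ and $c$ gives the same inequality for $m \leqslant n$. So $\rho$ satisfies the triangle inequality. Taking $b = a$ in \eqref{eq:lip}, we get
\begin{equation}\label{eq:cont}
    \rho(a, c) \leqslant 2(1 - |a|_n) + |a - c|_n.
\end{equation}
Letting $n \to \infty$ yields $\rho(a, c) \leqslant \|a - c\|$; in particular, $\rho$ is a pseudometric. Fixing instead $n$ with $|a|_n$ close to $1$, we see from \eqref{eq:cont} that $\rho(a, c) \to 0$ as $c \to a$ coordinatewise.

\smallskip

The sphere $S_{\ell_\infty}$ is weak-* separable, being a subspace of $\R^\N$, so it is also separable for the pseudometric $\min\{1, \rho\}$. The associated metric space thus embeds isometrically into $\mathcal{S}$, and we let $\pi$ be the quotient map followed by this embedding.
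\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Urysohn}]
Let $\varepsilon > 0$. The map $f \circ \pi$ is uniformly continuous and weak-* continuous. By Theorem \ref{thm:EllInf}, there is a linear isometric embedding $T \colon \ell_\infty \to \ell_\infty$ such that $f$ has oscillation at most $\varepsilon$ on $\pi(T(S_{\ell_\infty}))$. We find a copy of $\mathcal{S}$ in this set by using Fr\'echet's embedding, as in \cite[Section 4]{BRHK}.

\smallskip

Take a dense sequence $(z_n)$ in $\mathcal{S}$, and for $x \in \mathcal{S}$ let $a_x(n) := 1 - d(x, z_n) \in [0, 1]$. By density, $a_x \in S_{\ell_\infty}$, and by the triangle inequality,
$$\|a_x - a_y\| \leqslant d(x, y) \leqslant 2 - \|a_x + a_y\|.$$
Both norms are preserved by $T$, and $d(x, y) \leqslant 1$. Proposition \ref{prop:transfer} therefore gives
$$d(x, y) \leqslant d\big(\pi(T(a_x)), \pi(T(a_y))\big) \leqslant d(x, y),$$
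so $x \mapsto \pi(T(a_x))$ is an isometric embedding of $\mathcal{S}$ into $\pi(T(S_{\ell_\infty}))$.
\end{proof}

\bigskip

\end{document}
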